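\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}

\def\a{{\boldsymbol a}}
\def\bb{{\boldsymbol b}}
\def\e{{\boldsymbol e}}
\def\g{{\boldsymbol g}}
\def\h{{\boldsymbol h}}
\def\v{{\boldsymbol v}}
\def\w{{\boldsymbol w}}
\def\x{{\boldsymbol x}}
\def\z{{\boldsymbol z}}
\def\B{{\boldsymbol B}}
\def\E{{\boldsymbol E}}
\def\I{{\boldsymbol I}}
\def\Y{{\boldsymbol Y}}
\def\ybar{\overline{\Y}}
\def\ebar{\overline{\E}}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\calS{\mathcal S}
\def\calG{\mathcal G}
\def\hS{\widehat{\calS}}
\def\hx{\widehat{\x}}
\def\eps{\varepsilon}
\def\ind{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand\inp[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
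\newtheorem{proposition}{Proposition}

\title{A Short Proof of the Truncated Power Method Guarantee\\ for Sparse Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse phase retrieval asks for an $s$-sparse vector in $\RR^n$ given $m$ linear measurements without their signs. For Gaussian measurements, Cai, Li and You showed that a truncated power method reaches relative error $\delta$ from $m=\Omega(\max\{\bar s,\delta^{-2}\}s\log n+\sqrt{\bar ss}\log^3n)$ samples, where $\bar s$ is the stable sparsity of the signal. We give a short, self-contained proof of this theorem for the same algorithm. Once we condition on the signed measurements, a single concentration estimate controls both matrices that the algorithm uses. Convergence then follows from two elementary facts: the normalizing constants of the iteration never decrease, and hard thresholding at most doubles an error. No eigenvector perturbation theory is needed. The proof also replaces $\sqrt{\bar ss}\log^3n$ by $\log^3n$, and it allows the iterates to have $s$ nonzero entries rather than $50s$. Finally, we show that the failure probability $5/(mn)$ in the original statement is false for extremely small $\delta$. Up to a constant factor in $m$, we obtain it whenever it is true, and in particular for all $\delta\ge n^{-s}$.
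\end{abstract}

\section{Introduction}

Let $\x\in\RR^n$ be a nonzero vector with at most $s$ nonzero entries. The real sparse phase retrieval problem is to determine $\x$, up to sign, from
\begin{equation}\label{eq:model}
y_i=|\inp{\a_i}{\x}|,\qquad i=1,\dots,m.
\end{equation}
Throughout, the sensing vectors $\a_i\sim N(0,\I_n)$ are independent, $n\ge2$, and $1\le s\le n$. An estimate $\hx$ is called \emph{$\delta$-close} if
\[
\dist(\x,\hx):=\min\{\|\hx-\x\|_2,\|\hx+\x\|_2\}\le\delta\|\x\|_2 .
\]
Local methods such as hard thresholding pursuit \cite{HTP} recover $\x$ from $\Omega(s\log n)$ samples once they are given a $\delta$-close estimate with $\delta$ a small constant. The expensive part is to find that estimate. Its cost depends on the \emph{stable sparsity} $\bar s:=\|\x\|_2^2/\|\x\|_\infty^2\in[1,s]$.

The main theorem of Cai, Li and You \cite[Theorem 2]{CLY} concerns a truncated power method, recalled below as Algorithm~\ref{alg:tp}. It states that, for suitable universal parameters, $O(\log\delta^{-1})$ iterations give a $\delta$-close estimate with probability exceeding $1-5/(mn)$, provided that
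\begin{equation}\label{eq:old}
m\ge C\max\{(\bar ss)^{1/2}\log^3n,\ \bar ss\log n,\ \delta^{-2}s\log n\}.
\end{equation}
The purpose of this paper is to give a simpler proof.

\subsection{Related work and contributions}

\paragraph{Related work.}
Reading the support of $\x$ from the diagonal of a weighted covariance matrix succeeds with $\Omega(s^2\log n)$ samples \cite{SPARTA,JH}. Wu and Rebeschini \cite{WR} used the column through the largest diagonal entry instead, and so replaced $s^2$ by $\bar ss$ for signals with no small nonzero entries. Liu, Ghosh and Scarlett \cite{LGS} showed that the exact solution of a sparse eigenvector problem is a good estimate with $\Omega(s\log n)$ samples. The method of \cite{CLY} combines the column rule with the truncated power iteration of Yuan and Zhang \cite{YZ}, and needs no condition on the small entries. We know of no other proof of its guarantee.

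Later results concern other algorithms or other settings. Xu, Zhang and Wang removed the $\log^3n$ term by changing the weights \cite{ESP}, and treated more signals by selecting several diagonal entries \cite{gESP}. The latter analysis uses sample splitting, as does the analysis of a restarted truncated power method for sparse principal component analysis in \cite{KSTZ}. The bound of \cite{HMWW} covers the truncated power iteration for general Hermitian matrices, with an enlarged sparsity level.

The closest precedent for our treatment of the iteration is the work of Liu, Liu, Ghosh, Han and Scarlett \cite{GPCA} on a projected power method with a generative prior. Their contraction factor is twice the eigenvalue ratio divided by the current correlation with the signal. The factor $2$ in our proof has the same origin, and is familiar from iterative hard thresholding \cite{BD}. Monotonicity of the objective along such iterations is also known \cite{JNRS,YZ,GPCA}. We use a version of it to avoid tracking the correlation. Splitting Gaussian vectors along the signal and its orthogonal complement is a standard device for spectral methods; see Lu and Li \cite{LL}.

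\paragraph{Our contributions.}
We show that these elementary tools suffice for the whole theorem. There are two simplifications, and Table~\ref{tab} lists what they replace.

First, we center the data matrices at their conditional means given the numbers $\inp{\a_i}{\x}$. The algorithm discards samples according to a data-dependent threshold, but after conditioning this threshold is a constant. The conditional mean still has the exact form $\alpha\I+(\beta-\alpha)\x\x^T$ when $\|\x\|_2=1$. The scalars $\alpha,\beta$ are random, and we need only the crude bounds $\alpha\le1.02$ and $\beta\ge2.7$, however small $\delta$ is.

Second, we follow the distance from the iterate to the line $\RR\x$. Up to noise, one iteration multiplies this distance by at most $2\alpha$ and divides it by a normalizing constant. These constants start near $\beta$ and never decrease. The iteration therefore contracts, because the fourth moment of a standard Gaussian exceeds twice its second moment. We never have to show that the starting vector is close to $\x$.

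\begin{table}[ht]
\centering\small
\caption{The two proofs of the guarantee for the truncated power method.}\label{tab}
\begin{tabular}{p{2.9cm}|p{6.9cm}|p{4.4cm}}
\toprule
Task & Proof in \cite{CLY} & This paper\\
\midrule
Concentration & Comparison with an ideally truncated matrix; nets for that matrix and two boundary matrices; \cite[Lemma 1]{SPARTA} for the diagonal; a further truncation argument for the column & One conditional estimate, used for both matrices (Lemma~\ref{lem:conc})\\
\midrule
Starting vector & Support estimate and an eigenvector perturbation lemma & Support estimate and one Rayleigh quotient (Lemma~\ref{lem:start})\\
\midrule
Iteration & An auxiliary eigenvector at each step; \cite[Lemmas 11 and 12]{YZ}; an induction to stay in a basin of attraction & Inequalities \eqref{eq:mono} and \eqref{eq:contract}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notations and outline}

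We write $\calS=\supp(\x)$, and $\e_j$ for the coordinate vectors. For an index set $\Lambda$, the vector $\z_\Lambda$ agrees with $\z$ on $\Lambda$ and vanishes elsewhere. The hard thresholding operator $T_k$ retains $k$ entries of largest modulus and sets the rest to zero. Ties are broken arbitrarily, and $T_k$ is the identity if $k\ge n$. For a symmetric matrix $\B$, let $\rho(\B,k)$ be the largest spectral norm of a principal submatrix of order at most $k$. Thus $|B_{jj'}|\le\rho(\B,2)$ for all $j,j'$, and
\begin{equation}\label{eq:rho}
\|[\B\w]_\Lambda\|_2\le\rho(\B,k)\|\w\|_2\qquad\text{if }|\Lambda\cup\supp(\w)|\le k.
\end{equation}
The letters $C$ and $c$ denote large and small positive universal constants, which may change between occurrences. Logarithms are natural.

Section~\ref{sec:alg} recalls the algorithms, Section~\ref{sec:theory} states the results and compares them with those of \cite{CLY}, and Section~\ref{sec:proofs} proves the two theorems.

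\section{Algorithms}\label{sec:alg}

Both algorithms are those of \cite{CLY}, without modification. Given truncation levels $l$ and $u$, they use
\[
\nu^2=\frac1m\sum_{i=1}^my_i^2,\qquad
\Y=\frac1m\sum_{i=1}^my_i^2\a_i\a_i^T,\qquad
\ybar=\frac1m\sum_{i=1}^my_i^2\,\ind_{\{l\nu\le y_i\le u\nu\}}\,\a_i\a_i^T .
\]

\subsection{Truncated power method}

The method selects a support from one column of $\Y$, takes a leading eigenvector of $\ybar$ on that support, and improves it by thresholded power steps.

\begin{algorithm}[H]
\caption{Truncated power method \cite[Algorithm 1]{CLY}}\label{alg:tp}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\{\a_i,y_i\}_{i=1}^m$ and integers $s$, $s'$, $t_{\max}$.
\STATE Choose $j_0$ maximizing $Y_{jj}$. Let $\hS$ consist of the $s$ indices retained by $T_s(\Y\e_{j_0})$.
\STATE Let $\lambda_0$ be the largest eigenvalue of the principal submatrix of $\ybar$ on $\hS$. Let $\w_0^0$ be a corresponding unit eigenvector, extended by zeros.
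\FOR{$t=1,\dots,t_{\max}$}
\STATE $\w_t=T_{s'}(\ybar\w_{t-1}^0)$,\quad $\lambda_t=\|\w_t\|_2$,\quad $\w_t^0=\w_t/\lambda_t$.
\ENDFOR
\STATE \textbf{Output:} $\hx=\nu\,T_s(\w^0_{t_{\max}})$.
\end{algorithmic}
\end{algorithm}

Since $\ybar$ is positive semidefinite, $\w_0^0$ is also the top singular vector prescribed in \cite{CLY}. A run that divides by zero counts as a failure.

\subsection{Modified spectral initialization}

The second method \cite[Algorithm 2]{CLY} is the case $t_{\max}=0$. Its output is $\hx=\nu\w_0^0$.

\section{Theoretical Results}\label{sec:theory}

\subsection{Theoretical guarantee and sample complexity}

The theorems of \cite{CLY} assert that suitable universal levels $l,u$ exist. We take any $l\in[0,1]$ and $u=10$, which includes the example $(l,u)=(1/2,10)$ given there. We keep the numbering of \cite{CLY}, so Theorem~\ref{thm:tp} is the main result. Its proof does not use Theorem~\ref{thm:ms}.

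\begin{theorem}[Modified spectral initialization]\label{thm:ms}
There are universal constants $C,c>0$ with the following property. In the model \eqref{eq:model}, let $\delta\in(0,1)$ and
\[
m\ge C\max\{\log^3n,\ \delta^{-2}\bar ss\log n\}.
\]
Then $\hx=\nu\w_0^0$ satisfies $\dist(\x,\hx)\le\delta\|\x\|_2$, except with probability at most
\[
P_1=\exp\big(-c\min\{m^{1/3},\ \delta^2m/(\bar ss)\}\big).
\]
\end{theorem}

\begin{theorem}[Truncated power method]\label{thm:tp}
There are universal constants $C,c>0$ with the following property. In the model \eqref{eq:model}, let $\delta\in(0,1)$, $s'\ge s$, $t_{\max}\ge5\log(5/\delta)$ and
\[
m\ge C\max\{\log^3n,\ \bar ss\log n,\ \delta^{-2}s'\log n\}.
\]
Then the output of Algorithm~\ref{alg:tp} satisfies $\dist(\x,\hx)\le\delta\|\x\|_2$, except with probability at most
\[
P_2=\exp\big(-c\min\{m^{1/3},\ m/(\bar ss),\ \delta^2m\}\big).
\]
\end{theorem}

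If $s'$ is a fixed multiple of $s$, such as $s$ itself or the value $50s$ used in \cite{CLY}, then \eqref{eq:old} implies the sample size condition of Theorem~\ref{thm:tp}. Likewise, the condition in \cite[Theorem 1]{CLY} has the larger term $\delta^{-1}(\bar ss)^{1/2}\log^3n$ where Theorem~\ref{thm:ms} has $\log^3n$. The next corollary puts the probabilities in the form used in \cite{CLY}.

\begin{corollary}\label{cor}
If $C$ is large enough in Theorems~\ref{thm:ms} and~\ref{thm:tp}, then:
\begin{itemize}
\item[(a)] $P_1\le n^{-10}$ for every $\delta$, and $P_1\le1/(mn)$ for $\delta\ge n^{-5}$;
\item[(b)] $P_2\le\max\{1/(mn),e^{-c\delta^2m}\}\le\max\{1/(mn),n^{-s}\}$ for every $\delta$, and $P_2\le1/(mn)$ for $\delta\ge n^{-s}$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $N\ge n$, that $R$ exceeds a large constant times $\log N$, and that $m\le R^3N^2$. Then $e^{-cR}\le(RN)^{-3}\le1/(mn)$. Since $\bar ss\le n^2$, this applies in (b) to $(R,N)=(m^{1/3},n)$ and $(m/(\bar ss),n)$, and also to $(\delta^2m,n^s)$ if $\delta\ge n^{-s}$. In (a) it applies to $(m^{1/3},n)$, and also to $(\delta^2m/(\bar ss),n^6)$ if $\delta\ge n^{-5}$. The bounds $P_1\le n^{-10}$ and $e^{-c\delta^2m}\le n^{-s}$ follow directly from the conditions on $m$.
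\end{proof}

\subsection{Discussion on the failure probability}

Both proofs in \cite{CLY} arrive at the failure probability $n^{-s}+2n^{-10}+2/(mn)$. Corollary~\ref{cor} improves on this quantity for all values of the parameters. Those proofs then bound it by $5/(mn)$. That last step requires $m\le3n^{s-1}$ and $m\le\frac32n^9$. As $m\ge\delta^{-2}$, these force $\delta\ge n^{-s}$ and $\delta\ge n^{-5}$, and there Corollary~\ref{cor} gives $1/(mn)$.

The statements in \cite{CLY} carry no such restriction, but some restriction is necessary, because $\nu$ may underestimate $\|\x\|_2$. The following proposition makes this precise. It is not used in the proofs of the theorems.

\begin{proposition}\label{prop:lower}
For $0<\delta\le1/3$ and any $l,u,s',t_{\max}$, each of the two algorithms fails to be $\delta$-close with probability at least $\frac14e^{-4\delta^2m}$.
\end{proposition}

\begin{proof}
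By scaling, let $\|\x\|_2=1$, and put $\sigma=1-\delta$. Since $\|\hx\|_2\le\nu$, failure occurs on the event $A=\{\nu<\sigma\}$. This event depends only on $(\inp{\a_i}{\x})_{i\le m}$, whose law is $P=N(0,\I_m)$. Under $Q=N(0,\sigma^2\I_m)$ it has probability $\PP(\chi^2_m<m)\ge1/2$, as the median of a gamma distribution lies below its mean \cite{CR}. By the Cauchy--Schwarz inequality and a Gaussian integral,
\[
\frac14\le Q(A)^2\le P(A)\int\Big(\frac{dQ}{dP}\Big)^2dP=P(A)\big(1-(1-\sigma^2)^2\big)^{-m/2}\le P(A)\,e^{4\delta^2m}.
\]
The last step uses $(1-\sigma^2)^2\le4\delta^2\le1/2$ and $1-\tau\ge e^{-2\tau}$ for $\tau\in[0,1/2]$.
\end{proof}

Fix $n$, $s$ and $\x$, take $m=\lceil C\delta^{-2}\bar ss\log n\rceil$, and let $\delta\to0$. The hypotheses of both theorems in \cite{CLY} eventually hold and $5/(mn)\to0$, yet the failure probability stays bounded away from zero. So the unrestricted statements are false.

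For the main theorem the correct range is now determined up to constants. By Proposition~\ref{prop:lower}, a failure probability of at most $5/(mn)$ requires $4\delta^2m\ge\log(mn/20)$ when $\delta\le1/3$. By Corollary~\ref{cor}(b), it is achieved as soon as $c\delta^2m\ge\log(mn)$. We make no such sharpness claim for Theorem~\ref{thm:ms}.

\section{Proofs}\label{sec:proofs}

Multiplying $\x$ by a positive number multiplies $\hx$ by the same number, so we assume $\|\x\|_2=1$. Let
\[
d(\w)=\min_{p\in\RR}\|\w-p\x\|_2=\|\w-\inp{\w}{\x}\x\|_2
\]
be the distance from $\w$ to the line $\RR\x$. Put $g_i=\inp{\a_i}{\x}$, so that $\g\sim N(0,\I_m)$. The matrices $\Y$ and $\ybar$ have weights $\omega_i=g_i^2$ and $\bar\omega_i=g_i^2\ind_{\{l\nu\le|g_i|\le10\nu\}}$, all of which are functions of $\g$. Define $\alpha,\beta,\E$ by
\begin{equation}\label{eq:spike}
\alpha=\frac1m\sum_{i=1}^m\omega_i,\qquad\beta=\frac1m\sum_{i=1}^m\omega_ig_i^2,\qquad \Y=\alpha\I+(\beta-\alpha)\x\x^T+\E .
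\end{equation}
Define $\bar\alpha,\bar\beta,\ebar$ in the same way from $\bar\omega_i$ and $\ybar$.

We use four textbook facts, in which $\h\sim N(0,\I_m)$ and $\tau>0$.
\begin{itemize}
\item \emph{Bernstein's inequality} \cite[Theorem 2.8.2]{V18}. For fixed nonzero $\bb\in\RR^m$,
\[
\PP\Big(\Big|\sum_ib_i(h_i^2-1)\Big|>\tau\Big)\le2\exp\big(-c\min\{\tau^2/\|\bb\|_2^2,\ \tau/\|\bb\|_\infty\}\big).
\]
\item \emph{Hoeffding's inequality} \cite[Theorem 2.2.6]{V18}. The average of $m$ independent variables with values in $[0,K]$ falls more than $\tau$ below its mean with probability at most $e^{-2m\tau^2/K^2}$.
\item \emph{Gaussian concentration} \cite[Theorem 5.6]{BLM}. If $f$ is $1$-Lipschitz for the Euclidean norm, then $\PP(f(\h)>\EE f(\h)+\tau)\le e^{-\tau^2/2}$.
\item \emph{Nets} \cite[Lemmas 5.2 and 5.4]{V12}. There is a set $\mathcal N$ of at most $9^k$ unit vectors in $\RR^k$ such that every symmetric $k\times k$ matrix $\B$ has spectral norm at most $2\max_{\v\in\mathcal N}|\v^T\B\v|$.
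\end{itemize}

\subsection{Technical Lemmas}

The first lemma is the only probabilistic step.

\begin{lemma}\label{lem:conc}
Let $0<\eps,\eta\le1/50$, let $k\ge1$ be an integer, and put $r=\min\{m^{1/3},\eta^2m,\eps^2m\}$. If $m\ge C\max\{\log^3n,\eta^{-2}\log n,\eps^{-2}k\log n\}$, then with probability at least $1-e^{-cr}$,
\begin{equation}\label{eq:event}
|\nu-1|\le\eps,\quad 0\le\bar\alpha\le\alpha\le1.02,\quad\beta\ge\bar\beta\ge2.7,\quad\rho(\E,2)\le\eta,\quad\rho(\ebar,k)\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\calG$ be the event that
\[
|\nu^2-1|\le\eps,\qquad\frac1m\sum_ig_i^4\ind_{\{1.01\le|g_i|\le9\}}\ge2.7,\qquad\|\g\|_6\le3m^{1/6}.
\]
The first condition fails with probability at most $2e^{-c\eps^2m}$, by Bernstein's inequality. The second fails with probability at most $e^{-cm}$, by Hoeffding's inequality, since each summand has mean at least
\[
\EE g_1^4-\frac{2}{\sqrt{2\pi}}\int_0^{1.01}\xi^4\,d\xi-\frac{\EE g_1^8}{9^4}\ge3-0.17-0.02>2.8 .
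\]
The third fails with probability at most $e^{-m^{1/3}/2}$, since $\|\cdot\|_6$ is $1$-Lipschitz and $\EE\|\g\|_6\le(15m)^{1/6}\le2m^{1/6}$. Hence $\PP(\calG^c)\le4e^{-cr}$. On $\calG$ the first three claims in \eqref{eq:event} hold, because $\alpha=\nu^2$, $0\le\bar\omega_i\le\omega_i$ and $[1.01,9]\subset[l\nu,10\nu]$.

Now condition on $\g$, and suppose that $\calG$ holds. Write a fixed unit vector as $\v=p\x+q\z$, where $\z$ is a unit vector orthogonal to $\x$ and $p^2+q^2=1$. The variables $h_i=\inp{\a_i}{\z}$ are independent standard Gaussians, independent of $\g$. Expanding $\inp{\a_i}{\v}^2=(pg_i+qh_i)^2$ in \eqref{eq:spike} gives
\[
\v^T\E\v=\frac{2pq}m\sum_i\omega_ig_ih_i+\frac{q^2}m\sum_i\omega_i(h_i^2-1).
\]
The first term is a centered Gaussian of variance at most $m^{-2}\sum_ig_i^6\le3^6/m$. Bernstein's inequality applies to the second, with $\sum_i\omega_i^2\le\sum_ig_i^4\le3^4m$ by H\"older's inequality. Bound each term by $\tau/4$, and take a union bound over nets on all supports of size $\min\{j,n\}$. For every integer $j\ge1$ and every $L\ge\max_i\omega_i$, this gives
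\begin{equation}\label{eq:tail}
\PP\big(\rho(\E,j)>\tau\mid\g\big)\le4(9n)^j\exp\big(-cm\min\{\tau^2,\tau/L\}\big).
\end{equation}
We used only that $\omega_i$ is a function of $\g$ with values in $[0,g_i^2]$. So \eqref{eq:tail} also holds for $\ebar$, with $L\ge\max_i\bar\omega_i$.

For $\ebar$ take $(j,\tau,L)=(k,\eps,102)$. For $\E$ take $(j,\tau,L)=(2,\eta,9m^{1/3})$, and note that $\eta m^{2/3}=(\eta^2m\cdot m^{1/3})^{1/2}\ge r$. Altogether, \eqref{eq:event} fails with probability at most
\[
4e^{-cr}+4(9n)^ke^{-c\eps^2m}+4(9n)^2e^{-cr}.
\]
Since $\eps^2m\ge Ck\log n$ and $r\ge C^{1/3}\log n$, this is at most $e^{-cr/2}$ for large $C$.
\end{proof}

The second lemma is the usual factor $2$ bound for hard thresholding. It serves for all three truncations in Algorithm~\ref{alg:tp}.

\begin{lemma}\label{lem:thr}
Let $\z,\bb\in\RR^n$, where $\bb$ is $k$-sparse. If $\Lambda$ contains the supports of $\bb$ and $T_k(\z)$, then
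\begin{equation}\label{eq:thr}
\|T_k(\z)-\bb\|_2\le2\|[\z-\bb]_\Lambda\|_2 .
\end{equation}
Consequently, every unit vector $\w$ satisfies
\begin{equation}\label{eq:round}
\dist(\x,\nu T_s(\w))\le|\nu-1|+3d(\w).
\end{equation}
\end{lemma}

\begin{proof}
As $T_k(\z)$ is a nearest $k$-sparse vector to $\z$, we have $\|\z-T_k(\z)\|_2\le\|\z-\bb\|_2$. These two differences agree outside $\Lambda$, so the inequality remains true after restricting both to $\Lambda$. The triangle inequality on $\Lambda$ gives \eqref{eq:thr}.

For \eqref{eq:round}, choose the sign of $\x$ so that $p=\inp{\w}{\x}\ge0$. Then $\|\w-\x\|_2^2=2(1-p)\le2(1-p^2)=2d(\w)^2$, and \eqref{eq:thr} gives $\|T_s(\w)-\x\|_2\le2\sqrt2\,d(\w)$. Multiplication by $\nu$ moves $T_s(\w)$ by at most $|\nu-1|$.
\end{proof}

The third lemma analyzes the column rule. As in \cite{WR,CLY}, one first checks that $x_{j_0}$ is large.

\begin{lemma}\label{lem:start}
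Let $\gamma\in(0,1]$. Suppose that \eqref{eq:event} holds with $\eps\le1/50$, $\eta=\gamma/(50\sqrt{\bar ss})$ and $k\ge s$. Then
\[
\|\x_{\hS^c}\|_2\le\gamma/10\qquad\text{and}\qquad\lambda_0\ge0.98\bar\beta\ge2.6 .
\]
\end{lemma}

\begin{proof}
The index $j_0$ maximizes $Y_{jj}=\alpha+(\beta-\alpha)x_j^2+E_{jj}$. Since $\beta-\alpha\ge1$ and $\eta\le1/(50\bar s)$, we get $x_{j_0}^2\ge1/\bar s-2\eta\ge1/(2\bar s)$.

Write $\Y\e_{j_0}=\bb+\E\e_{j_0}$, where $\bb=\alpha\e_{j_0}+(\beta-\alpha)x_{j_0}\x$. This vector is supported on $\calS$, and $|b_j|\ge|x_{j_0}x_j|$ for every $j$. Since $T_s(\Y\e_{j_0})$ vanishes outside $\hS$, inequality \eqref{eq:thr} with $\Lambda=\calS\cup\hS$ gives
\[
\frac{\|\x_{\hS^c}\|_2}{\sqrt{2\bar s}}\le\|\bb_{\hS^c}\|_2\le\|T_s(\Y\e_{j_0})-\bb\|_2\le2\|[\E\e_{j_0}]_\Lambda\|_2\le2\sqrt{2s}\,\eta .
\]
Thus $\|\x_{\hS^c}\|_2\le4\gamma/50\le\gamma/10$. The Rayleigh quotient of $\ybar$ at $\x_{\hS}$ now shows that
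\[
\lambda_0\ge\bar\alpha+(\bar\beta-\bar\alpha)\|\x_{\hS}\|_2^2-\eps\ge0.99\bar\beta-0.02\ge0.98\bar\beta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ms}}

\begin{proof}
Apply Lemma~\ref{lem:conc} with $\eps=\delta/50$, $\eta=\delta/(50\sqrt{\bar ss})$ and $k=s$. Except with probability $P_1$, the bounds \eqref{eq:event} hold and Lemma~\ref{lem:start} applies with $\gamma=\delta$. The eigenvector equation for $\w_0^0$ reads
\[
(\lambda_0-\bar\alpha)\w_0^0=(\bar\beta-\bar\alpha)\inp{\w_0^0}{\x}(\x-\x_{\hS^c})+[\ebar\w_0^0]_{\hS}.
\]
The right side lies within $\bar\beta\delta/10+\eps$ of the line $\RR\x$, while $\lambda_0-\bar\alpha\ge0.98\bar\beta-1.02\ge\bar\beta/2\ge1$. Hence $d(\w_0^0)\le\delta/5+\eps\le\delta/4$. Since $T_s(\w_0^0)=\w_0^0$, inequality \eqref{eq:round} gives $\dist(\x,\hx)\le\delta/50+3\delta/4<\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tp}}

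\begin{proof}
Apply Lemma~\ref{lem:conc} with $\eps=\delta/50$, $\eta=1/(50\sqrt{\bar ss})$ and $k=3s'$. Except with probability $P_2$, the bounds \eqref{eq:event} hold, and Lemma~\ref{lem:start} with $\gamma=1$ gives $\lambda_0\ge2.6$.

\medskip
\noindent\textit{Step 1: The normalizing constants never decrease.}
For $\z\ne0$, the maximum of $\inp{\v}{\z}$ over $s'$-sparse unit vectors $\v$ is $\|T_{s'}(\z)\|_2$, and it is attained in the direction of $T_{s'}(\z)$. In particular $\lambda_t=\inp{\w_t^0}{\ybar\w_{t-1}^0}$. This identity also holds for $t=0$ if we set $\w_{-1}^0=\w_0^0$. Taking $\z=\ybar\w_t^0$ and $\v=\w_{t-1}^0$, and using the symmetry of $\ybar$, we obtain
\begin{equation}\label{eq:mono}
\lambda_{t+1}\ge\inp{\w_{t-1}^0}{\ybar\w_t^0}=\lambda_t\qquad(t\ge0).
\end{equation}
So every iterate is well defined, and $\lambda_t\ge2.6$ for all $t$.

\medskip
\noindent\textit{Step 2: Contraction.}
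Let $d_t=d(\w_t^0)$. Fix $t\ge1$ and put $p=\inp{\w_{t-1}^0}{\x}$. By the definition of $\ebar$,
\[
\ybar\w_{t-1}^0-\bar\beta p\x=\bar\alpha(\w_{t-1}^0-p\x)+\ebar\w_{t-1}^0 .
\]
The first term on the right has norm $\bar\alpha d_{t-1}$. By \eqref{eq:rho}, the restriction of the second to $\Lambda=\calS\cup\supp(\w_t)$ has norm at most $\eps$. Therefore \eqref{eq:thr}, with $\bb=\bar\beta p\x$, gives
\begin{equation}\label{eq:contract}
\lambda_td_t=d(\w_t)\le\|\w_t-\bar\beta p\x\|_2\le2(\bar\alpha d_{t-1}+\eps).
\end{equation}

\medskip
\noindent\textit{Step 3: The output.}
Since $\lambda_t\ge2.6$ and $\bar\alpha\le1.02$, inequality \eqref{eq:contract} yields $d_t\le0.8(d_{t-1}+\eps)$. From the trivial bound $d_0\le1$ we get $d_t\le0.8^t+4\eps$. For $t\ge5\log(5/\delta)$ we have $0.8^t\le e^{-t/5}\le\delta/5$, so \eqref{eq:round} gives
\[
\dist(\x,\hx)\le\eps+3(\delta/5+4\eps)=0.86\,\delta.\qedhere
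\]
\end{proof}

\section{Conclusion}

The guarantee of Cai, Li and You follows from one conditional concentration estimate, the factor $2$ bound for hard thresholding, and the monotonicity of the normalizing constants. The argument needs no more samples than the original one and shows that the sparsity level need not be enlarged during the iteration. It also identifies, up to constants, when the failure probability $5/(mn)$ of the main theorem is valid.

\end{document}
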